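# STABILITY OF LOCAL PAIRS. A CRITERION FOR ANY NUMBER OF FERMIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermions on the square lattice are considered near the threshold at which a singlet pair appears. The interaction is any finite-range one with the usual symmetries. We find a necessary and sufficient condition for the bound $E_N\ge NE_2/2$ to hold for all $N$ throughout a neighbourhood of the threshold. For the extended Hubbard model the condition is evaluated exactly. With any on-site repulsion there is an interval of intersite attraction in which light pairs are bound and no cluster, however large, has a lower energy per particle.

## 1. Introduction

Local pair theories of superconductivity regard two bound fermions as the charge carrier. Rubin [1] started from a lattice Hamiltonian with a general interaction and obtained the singlet and triplet bands of such pairs. For on-site repulsion and intersite attraction (the 1–2 model) he found that the lowest pair can be light. The interaction between pairs was omitted. Two-particle spectra are now known in detail [2, 3].

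These spectra describe a dilute system only if pairs do not merge into larger clusters. Let $E_N$ be the bottom of the $N$-fermion spectrum. The required property is

$$E_N\ge \tfrac N2E_2\qquad\text{for all }N.\tag{1}$$

For even $N$ this means equality, because pairs can be placed far apart.

Goto [4] recently proved (1) for on-site attraction. His proof uses Lieb's spin-reflection positivity [5], which is not available for the 1–2 model. For intersite attraction the evidence is variational or numerical. A gas of pairs was found in this way in the $t$–$J$ model [6, 7]. Kornilovitch [8] solved the four-fermion problem of the extended Hubbard model numerically and predicted a stable pair liquid. Here all $N$ and general finite-range interactions are treated.

We take the Hamiltonian on $\mathbb Z^2$ in the form

$$H=T+\mathcal V,\qquad T=\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}-c^\dagger_{y\sigma})(c_{x\sigma}-c_{y\sigma}).\tag{2}$$

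The hopping integral is the unit of energy, and energies are counted from the bottom of the fermion band. Distances are in the maximum norm, and $X=(x,\sigma)$, $Y=(y,\tau)$.

The interaction $\mathcal V$ is the sum of the translates of a Hermitian, normal-ordered polynomial with real coefficients. Each monomial conserves the particle number, contains at least two annihilation operators, and acts in a set of diameter at most $R$. We require $\mathcal V$ to be invariant under spin rotations and the symmetries of the square. Such interactions form a finite-dimensional space $\mathcal I_R$. It includes exchange, correlated hopping, pair hopping and many-body terms.

For a state $\Psi$ put $\psi(X,Y)=c_Yc_X\Psi$. The two-body part of $\mathcal V$ has expectation $\frac12\langle\psi,V\psi\rangle$, where the kernel $V$ is antisymmetric in each pair of indices. For two particles with quasimomentum $K$ write $\psi(X,Y)=e^{iK\cdot y}\psi_{\sigma\tau}(x-y)$. The antisymmetry condition and the energy form are then

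$$\psi_{\sigma\tau}(r)=-e^{iK\cdot r}\psi_{\tau\sigma}(-r),\qquad q_K(\psi)=\|\nabla\psi\|^2+\tfrac12\langle\psi,V(K)\psi\rangle .\tag{3}$$

Let $\epsilon_{\sigma\tau}$ be the antisymmetric symbol with $\epsilon_{\uparrow\downarrow}=1$, and let $\epsilon_\sigma=\epsilon_{\sigma,-\sigma}$. We call $\mathcal V^*$ a *simple threshold* if, among functions obeying (3) with $\nabla\psi\in\ell^2$:

- $q_K\ge0$ for all $K$;
- the nonzero solutions of $q_K(\psi)=0$ occur at $K=0$ and are the multiples of one function $\epsilon_{\sigma\tau}\varphi^*(r)$, with $\varphi^*(r)\to1$ at infinity.

Thus an $s$-wave pair is about to appear, and no other pair is.

Let $\delta_i$ be the distance from particle $i$ to the second nearest other particle. Let $n(L)$ be the number of particles with $\delta_i\le L$.

**Theorem.** *Let $\mathcal V^*$ be a simple threshold and $H^*=T+\mathcal V^*$. The following are equivalent.*

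*(a) For every $L$ there is $\gamma>0$ such that $H^*\ge\gamma\,n(L)$ for all particle numbers.*

*(b) For every $R$ with $\mathcal V^*\in\mathcal I_R$, inequality (1) holds throughout a neighbourhood of $\mathcal V^*$ in $\mathcal I_R$.*

One direction is immediate. The operator $n(L)$ is an admissible interaction that vanishes for two particles. So $H^*-\gamma n(L)$ has $E_2=0$, and (b) gives (a). Section 2 proves the converse. Section 3 decides (a) for the 1–2 model.

Several tools are borrowed. Squares of cubic fermion operators appear in representability theory [9] and in lower bounds for the repulsive Fermi gas [10]. Section 2.5 proves a variant of the nearest-neighbour inequality of Dyson and Lenard [11]; see [12] for free fermions in the plane. Section 2.6 uses IMS localization [13].

## 2. General formalism

Call a state *$L$-sparse* if it is supported on configurations with all $\delta_i>L$. A set of diameter at most $L$ then contains at most two particles. Put

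$$\mathcal H_M=\sum_{j=0}^M4^{-j}n(2^j).$$

Sections 2.1–2.5 prove the following statement, without using (a).

**Proposition.** *There are $L_0$ and $\gamma_1>0$ such that, for every $M$, all $\mathcal V$ in some neighbourhood of $\mathcal V^*$ satisfy*

$$\langle H-\tfrac12E_2N\rangle\ge\gamma_1\langle\mathcal H_M\rangle\tag{4}$$

*in every $L_0$-sparse state.*

Fix $r_0$ with $\varphi^*(r_0)\ne0$. By enlarging $R$ we may assume $R\ge\max(1,|r_0|)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\mathcal V^*$ and $R$.

### 2.1 The weakly bound pair

Say that $\mathcal V$ *binds* if it has a negative eigenvalue $-2\kappa^2$ in the square-symmetric singlet sector at $K=0$. Let $\epsilon_{\sigma\tau}\varphi$ be a real eigenfunction. Define

$$h=-\Delta+\kappa^2,\qquad f_s=e^{-sh}\delta_0,\qquad G=(2h)^{-1}\delta_0=\int_0^\infty f_{2s}\,ds,\qquad \nu=2h\varphi .$$

The eigenvalue equation is $V(0)\epsilon\varphi=-\epsilon\nu$, so $\nu$ is supported in $|r|\le R$.

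We use two standard facts. First, since $\mathbb Z^2$ is recurrent, every function with square-summable gradient is a limit of finitely supported functions, both pointwise and in the gradient norm. Second, with $\langle s\rangle=1+s$,

$$|\nabla^lf_s|\le C_l\langle s\rangle^{-l/2}w_s,\qquad |hf_s|\lesssim\langle s\rangle^{-1}w_s,\qquad w_s(x)=\langle s\rangle^{-1}e^{-\kappa^2s/2-|x|/\sqrt{\langle s\rangle}} .\tag{5}$$

This follows by shifting the contour of the Fourier integral by $\langle s\rangle^{-1/2}$. Also $\|f_s\|^2\asymp\langle s\rangle^{-1}e^{-2\kappa^2s}$.

**Lemma 1.** *Let $\mathcal V\to\mathcal V^*$ through binding interactions. Then $\kappa\to0$, and with the normalization $\varphi(r_0)=\varphi^*(r_0)$ one has $\varphi\to\varphi^*$ pointwise. Moreover $\varphi=uG+\chi$, where $u\asymp1/\ln(1/\kappa)$ and $\mu=h\chi$ has finite support. With $k_s=f_s*\mu$,*

$$|\chi(r)|\lesssim(1+|r|)^{-4},\qquad|\chi*\mu(r)|\lesssim(1+|r|)^{-8},\qquad|k_s|\lesssim\langle s\rangle^{-1}w_s .\tag{6}$$

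*Proof.* First give $\varphi$ unit norm on $|r|\le R$. Then $\|\nabla\varphi\|^2+\kappa^2\|\varphi\|^2$ is bounded. By Fatou's lemma, every subsequential limit is nonzero and satisfies $q_0(\epsilon\varphi)+\kappa^2\|\epsilon\varphi\|^2\le0$ for $\mathcal V^*$. This proves the first two claims.

By the square symmetry, $\nu=u\delta_0+2\lambda h\delta_0+\rho$, where the Fourier transform of $\rho$ vanishes to fourth order at zero. So $\rho$ is a finite sum of fourth differences with bounded coefficients. We have

$$\chi=\lambda\delta_0+G*\rho,\qquad\mu=\lambda h\delta_0+\tfrac12\rho,\qquad\chi*\mu=\lambda\mu+\tfrac12\lambda\rho+\tfrac12G*\rho*\rho ,$$

and (6) follows from (5).

Next, $uG(0)=\varphi(0)-\chi(0)$ is bounded and $G(0)\asymp\ln(1/\kappa)$, so $u\to0$. For fixed $r$ the difference $G(r)-G(0)$ is bounded. Hence $\varphi^*(r)=uG(0)+\chi(r)+o(1)$. Taking $r$ large gives $uG(0)\to1$. ∎

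It suffices to prove (4) for binding $\mathcal V$, with $\kappa^2$ in place of $-E_2/2\ge\kappa^2$. To see this, suppose $\mathcal V$ does not bind, and subtract $\alpha$ times the number of particle pairs at distance at most $R$. Binding begins at some $\alpha_c\ge0$. Finitely supported approximations of $\varphi^*$ show that $\alpha_c\to0$ as $\mathcal V\to\mathcal V^*$. The subtraction lowers $H$, and $\kappa\to0$ as $\alpha\downarrow\alpha_c$. So (4) for $\mathcal V$ follows in this limit.

From now on $\mathcal V$ binds, $u$ is small, and $\Psi$ is an $L$-sparse $N$-particle state with $L\ge8R$.

### 2.2 Main equations

Define the pair field $B$ and the deviation $\xi$ from the bound state by

$$B_y=\frac{c_{y\downarrow}c_{y+r_0,\uparrow}\Psi}{\varphi^*(r_0)},\qquad\xi(X,Y)=\psi(X,Y)-\epsilon_{\sigma\tau}\varphi(x-y)B_y .$$

For real $f$ write $f^x=f(\cdot-x)$ and $c_\sigma(f)=\sum_xf(x)c_{x\sigma}$. This operator has norm $\|f\|$.

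If a vector $O$ is built from $\Psi$ and operators at given sites, $[O]^2$ denotes the sum of $\|O\|^2$ over all simultaneous translations of these sites and over all free spin indices. This is a seminorm. We write $[\xi(r)]$ when $x-y=r$, and put

$$D(r)=[B_r-B_0],\qquad W(r)=[c_{r}B_0],\qquad b(s)=[c(f_s)B_0].$$

The function $D$ is even and subadditive, and

$$[c(f^r_s)B_0]\lesssim b(s)+\|f_s\|D(r).\tag{7}$$

We remove the two parts $\chi$ and $uG$ of the pair function in turn:

$$\Phi_X=\epsilon_\sigma\sum_y\chi(x-y)c^\dagger_{y,-\sigma}B_y,\qquad\tilde c_X=c_X\Psi-\Phi_X,$$

$$A_{X,s}=\tilde c_\sigma(hf^x_s)-\tfrac u2\epsilon_\sigma c^\dagger_{-\sigma}(f^x_s)B_x .$$

Put $a(s)=[A_{0,s}]$ and

$$\mathcal G^2=\int_0^\infty\big(2a(s)^2+\tfrac12u^2b(s)^2\big)\,ds .$$

The basic identity is

$$\langle H+\kappa^2N\rangle=\mathcal G^2+\mathcal R+\mathcal E,\tag{8}$$

where

$$\mathcal R=\tfrac12\langle\psi,V\psi\rangle+\mathrm{Re}\sum_{X,Y}\epsilon_{\sigma\tau}\nu(x-y)\langle\psi(X,Y),B_y\rangle-\langle\varphi,\nu\rangle[B_0]^2,$$

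$$\begin{aligned}\mathcal E={}&\sum_{x,r,\tau}(\chi*\mu)(r)\langle c_{x+r,\tau}B_x,c_{x\tau}B_{x+r}\rangle+2u\int_0^\infty\sum_rk_s(r)f_s(r)D(r)^2ds\\&+2u\,\mathrm{Re}\int_0^\infty\sum_{x,r,\tau}k_s(r)\langle c_\tau(f^x_s)B_{x+r},c_{x+r,\tau}B_x\rangle\,ds .\end{aligned}$$

To derive it, note that only the two-body part of $\mathcal V$ contributes in a sparse state, and that

$$\langle T+\kappa^2N\rangle=\langle\tilde c,h\tilde c\rangle+2\,\mathrm{Re}\langle c\Psi,h\Phi\rangle-\langle\Phi,h\Phi\rangle .$$

The second term equals $2\,\mathrm{Re}\sum\epsilon_{\sigma\tau}\mu(x-y)\langle\psi(X,Y),B_y\rangle$. After anticommutation, the third term equals $-2\langle\chi,\mu\rangle[B_0]^2$ plus the first term of $\mathcal E$.

For the first term use $h=2\int_0^\infty h^2e^{-2sh}ds$ and complete the square:

$$\langle\tilde c,h\tilde c\rangle=\mathcal G^2-u^2G(0)[B_0]^2+2u\,\mathrm{Re}\int_0^\infty\sum_X\epsilon_\sigma\langle c_{-\sigma}(f^x_s)\tilde c_\sigma(hf^x_s),B_x\rangle\,ds .$$

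The part $c\Psi$ of $\tilde c$ gives a total derivative,

$$\sum_\sigma\epsilon_\sigma c_{-\sigma}(f^x_s)c_\sigma(hf^x_s)=-\partial_sF_{x,s},\qquad F_{x,s}=c_\downarrow(f^x_s)c_\uparrow(f^x_s),\tag{9}$$

and contributes $2u\,\mathrm{Re}\sum_x\langle c_{x\downarrow}c_{x\uparrow}\Psi,B_x\rangle$.

In the part $-\Phi$, anticommute once and use

$$\mathrm{Re}\sum_x\langle B_{x+r},B_x\rangle=[B_0]^2-\tfrac12D(r)^2,\qquad\int_0^\infty\langle k_s,f_s\rangle ds=\tfrac12\chi(0).$$

This gives $-2u\chi(0)[B_0]^2$ and the last two terms of $\mathcal E$. Since $\nu=u\delta_0+2\mu$ and $\langle\varphi,\nu\rangle=u^2G(0)+2u\chi(0)+2\langle\chi,\mu\rangle$, we obtain (8).

One more relation will be used repeatedly. Put $\nu_s=f_s*\nu=uf_s+2k_s$. Replacing $B_y$ by $B_x$ in $\Phi_\sigma(hf^x_s)$ gives

$$c_\sigma(hf^x_s)\Psi=\tfrac12\epsilon_\sigma c^\dagger_{-\sigma}(\nu^x_s)B_x+A'_{X,s},\tag{10}$$

where

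$$a'(s):=[A'_{0,s}]\lesssim a(s)+\langle s\rangle^{-1}\sum_rw_s(r)D(r),\qquad\|\nu_s\|\lesssim\big(u\langle s\rangle^{-1/2}+\langle s\rangle^{-3/2}\big)e^{-\kappa^2s/2}.$$

Hence, for every real $f$,

$$\big[c_\tau(f)c_\sigma(hf_s)\Psi-\tfrac12\epsilon_{\sigma\tau}\langle f,\nu_s\rangle B_0\big]\lesssim\|f\|a'(s)+\|\nu_s\|\,[c(f)B_0].\tag{11}$$

### 2.3 Stiffness of the pair field

The sum of squares $\mathcal G^2$ controls the spatial variation of $B$, uniformly in $N$.

**Lemma 2.** $D(r)\lesssim u^{-1/2}(1+\kappa^{3/4}|r|)\,\mathcal G$.

*Proof.* The integral of $ds/s$ over $[\kappa^{-3/2},\kappa^{-7/4}]$ is of order $1/u$. So some $S$ in this interval satisfies

$$S^{1/2}\big(a(S)+u\,b(S)\big)\lesssim u^{1/2}\mathcal G .$$

For small $u$ we have $S^{-1/2}\le u^2$. The Fourier integral shows that $hf_{2S}(0)\gtrsim S^{-2}$ and $|\nabla hf_{2S}|\lesssim S^{-5/2}$. Thus, for a small constant $\gamma_0$,

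$$\langle hf_S,\nu^r_S\rangle=u\,hf_{2S}(r)+O(S^{-3})\gtrsim uS^{-2}\qquad(|r|\le\gamma_0\sqrt S).\tag{12}$$

Let $d$ and $z$ be the maxima of $D(r)$ and $S^{3/2}[c(hf^r_S)B_0]$ over this range of $r$. Subadditivity gives $D(r)\lesssim(1+|r|/\sqrt S)d$ for all $r$, so it remains to bound $d$. For $s\ge S$,

$$a'(s)\lesssim a(s)+(sS)^{-1/2}e^{-\kappa^2s/2}d,\qquad\|\nu_s\|\lesssim us^{-1/2}e^{-\kappa^2s/2}.$$

*Step 1.* Integrate (9) from $S$ to infinity and use (11) and the Cauchy–Schwarz inequality. With $\beta=\int_S^\infty\langle f_s,\nu_s\rangle ds$,

$$[F_{0,S}\Psi-\beta B_0]\lesssim\int_S^\infty\big(\|f_s\|a'(s)+\|\nu_s\|b(s)\big)ds\lesssim u^{-1/2}\mathcal G+ud .$$

Here $\beta\gtrsim1$, because $S\le\kappa^{-7/4}$.

*Step 2.* Apply $c_\sigma(hf^r_S)$ to this estimate. This operator has norm $O(S^{-3/2})$ and commutes with $F_{0,S}$, whose norm is $O(1/S)$. Insert (10) for $c_\sigma(hf^r_S)\Psi$. In the term $F_{0,S}c^\dagger_{-\sigma}(\nu^r_S)B_r$, move $c_\sigma(f_S)$ next to $B_r$ and use (7). The result is

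$$z\lesssim u^{-1/2}\mathcal G+ud+S^{1/2}a'(S)+uS^{1/2}b(S)\lesssim u^{-1/2}\mathcal G+ud .$$

*Step 3.* Apply (11) to both sides of

$$c_\downarrow(hf_S)c_\uparrow(hf^r_S)\Psi=-c_\uparrow(hf^r_S)c_\downarrow(hf_S)\Psi .$$

The leading terms are $B_r$ and $B_0$, each multiplied by half the number (12). Therefore

$$d\lesssim u^{-1}S^{1/2}a'(S)+z\lesssim u^{-1/2}\mathcal G+ud .$$

For small $u$ the last term is absorbed. ∎

Let $R_1\ge R$ be a constant, to be fixed in Section 2.5. With $e_1,e_2$ the lattice vectors, define

$$|\xi|^2=\sum_{|r|\le R_1}[\xi(r)]^2+D(e_1)^2+D(e_2)^2,\qquad\mathcal N^2=\mathcal G^2+|\xi|^2 .$$

Then $D(r)\le2|r|\mathcal N$.

By sparseness, $c_yB_z=0$ for $|y-z|\le L/2$. So $c_yB_0=c_y(B_0-B_z)$ for such $y$, and these sites hold at most two particles. Hence

$$W(y)=0\quad(|y|\le L/2),\qquad\sum_{|y-z|\le L/2}W(y)^2\le2D(z)^2 .\tag{13}$$

In particular $W\lesssim D$.

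**Lemma 3.** $|\mathcal E|\lesssim(u^{1/2}+L^{-1})\,\mathcal N^2$.

*Proof.* Put $\omega(s)=u^{-1}\min\{u\langle s\rangle,(u\langle s\rangle)^{1/3}\}$. Note that

$$\kappa^{3/2}\langle s\rangle e^{-\kappa^2s/2}\lesssim\kappa^{1/6}\langle s\rangle^{1/3}\lesssim(u\langle s\rangle)^{1/3}.$$

So our two bounds on $D$ give $\sum_rw_s(r/2)D(r)^2\lesssim\omega(s)\mathcal N^2$.

Summing (13) over $z$ gives $\sum_{|y|\le r}W(y)^2\lesssim L^{-2}\sum_{|z|\le2r}D(z)^2$ for every radius $r$. Since $w_s$ decreases with distance,

$$W_s^2:=\sum_rw_s(r)W(r)^2\lesssim L^{-2}\omega(s)\mathcal N^2 .$$

By (6) and (13), the first term of $\mathcal E$ is $O(L^{-4})\mathcal N^2$. By (6) and (7), the other two are bounded by a constant times

$$u\,\mathcal N^2\int_0^\infty\langle s\rangle^{-3/2}\omega(s)\,ds+u\int_0^\infty\langle s\rangle^{-1}b(s)W_s\,ds .$$

The first summand is $O(u^{1/2})\mathcal N^2$. In the second, use $b(s)\lesssim W_s$ for $s\le1/u$, which gives $O(L^{-2})\mathcal N^2$. The range $s\ge1/u$ contributes at most a constant times

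$$\mathcal G\Big(\int_{1/u}^\infty s^{-2}W_s^2\,ds\Big)^{1/2}\lesssim L^{-1}\mathcal N^2 .\qquad∎$$

### 2.4 Equations for two-particle amplitudes

The term $\mathcal R$ in (8) is neither small nor positive. To control it, we show that $\mathcal G^2$ contains the local kinetic energy of $\xi$ with coefficient close to one. Put

$$\zeta(X,Y)=c_Y\tilde c_X-\epsilon_{\sigma\tau}uG(x-y)B_y .$$

Then

$$\zeta=\xi+\eta,\qquad\eta(X,Y)=\epsilon_\sigma\sum_z\chi(x-z)c^\dagger_{z,-\sigma}c_YB_z .\tag{14}$$

Below, $\nabla$ acts on $x$.

**Lemma 4.** *There are vectors $\Gamma_X$ with $[\nabla\Gamma]\le\mathcal G$ such that, for each offset $|x-y|\le1/u$,*

$$[\nabla\zeta(X,Y)-c_Y\nabla\Gamma_X]\lesssim u^{1/3}\mathcal N .$$

*Proof.* As in (9),

$$\psi(X,Y)=\int_0^\infty\big(c_\tau(f^y_s)c_\sigma(hf^x_s)-c_\sigma(f^x_s)c_\tau(hf^y_s)\big)\Psi\,ds .$$

Apply (11) to both terms. The leading parts add up to $\frac12\epsilon_{\sigma\tau}\varphi(x-y)(B_x+B_y)$. For the errors use (7) and

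$$\int\|f_s\|a'(s)\,ds\lesssim u^{-1}\mathcal N,\qquad\int\|\nu_s\|b(s)\,ds\lesssim u^{-1}\mathcal G,\qquad\int\|\nu_s\|\|f_s\|\,ds\lesssim1 .$$

This gives $[\xi(r)]\lesssim u^{-1}\mathcal N+D(r)$. Lemma 2, (6) and $W\lesssim D$ then yield

$$[\zeta(r)]\lesssim u^{-1}(1+\kappa^{3/4}|r|)\,\mathcal N .\tag{15}$$

Take $t=u^{-4}$ and $\Gamma_X=2\int_0^t\sum_zf_s(z-x)A_{(z,\sigma),s}\,ds$. The Cauchy–Schwarz inequality in $s$, at each momentum, gives $[\nabla\Gamma]^2\le2\int a^2\le\mathcal G^2$.

Insert the definition of $A$, and use $G-f_{2t}*G=\int_0^tf_{2s}ds$:

$$\begin{aligned}\zeta(X,Y)-c_Y\Gamma_X={}&\sum_zf_{2t}(z-x)\,\zeta((z,\sigma),Y)\\&+u\int_0^t\sum_zf_s(z-x)\Big\{\epsilon_{\sigma\tau}f_s(y-z)(B_z-B_y)-\epsilon_\sigma c^\dagger_{-\sigma}(f^z_s)c_YB_z\Big\}ds .\end{aligned}$$

Take the gradient and use (5), noting that $\sqrt t\le\kappa^{-3/4}$. By (15), the first line contributes $O(t^{-1/2}u^{-1})\mathcal N$. The braces have seminorm $O(\langle s\rangle^{-1/2})D(z-y)$. By Lemma 2, the second line therefore contributes $O(u^{1/2}\ln t)\mathcal N$. ∎

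Fix a radius $R_2$ with $4(R_2+R+1)\le L$. Let $\Pi_x$ project on the absence of particles within distance $R_2$ of $x$. Then $\sum_{|y-x|\le R_2}c^\dagger_Y\Pi_xc_Y\le1$. By sparseness, $\Pi_x$ leaves $\nabla\xi(X,Y)$ unchanged for $|y-x|\le R_2$. Also $[\eta(r)]\lesssim\mathcal N/L$ for $|r|\le L/4$, by (6) and (13). Lemma 4 now gives

$$\Big(\sum_{|r|\le R_2}[\nabla\xi(r)]^2\Big)^{1/2}\le\mathcal G+O\big(R_2(u^{1/3}+L^{-1})\big)\mathcal N .\tag{16}$$

**Lemma 5.** *Given $R_1$, there are $0<\theta<1$, $\gamma_2>0$ and $R_2$ such that, for binding $\mathcal V$ near $\mathcal V^*$,*

$$\theta\sum_{|r|\le R_2}[\nabla\xi(r)]^2+\mathcal R\ge\gamma_2|\xi|^2 .$$

*Proof.* Both sides are translation-invariant quadratic forms in the antisymmetric function $\psi$. We may therefore take $\psi$ scalar-valued, with quasimomentum $K\in[-\pi,\pi]^2$. Then $\psi=\xi+\epsilon\varphi B$ with a number $B$, and $\xi_{\uparrow\downarrow}(r_0)=0$. The terms $D(e_i)^2$ become $|e^{iK_i}-1|^2|B|^2$.

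Put $V'=V(K)-V(0)$. The equation $V(0)\epsilon\varphi=-\epsilon\nu$ gives

$$\mathcal R=\tfrac12\langle\xi,V(K)\xi\rangle+\mathrm{Re}\,\langle\xi,V'\epsilon\varphi\rangle B+\tfrac12\langle\epsilon\varphi,V'\epsilon\varphi\rangle|B|^2 .$$

Here $V'=O(|K|)$. The last coefficient is even in $K$, because $V$ and $\varphi$ are real, so it is $O(|K|^2)$. Thus $|\mathcal R|\lesssim|\xi|^2$.

Suppose the lemma is false. Then there are $\mathcal V_n\to\mathcal V^*$, $K_n\to K$ and $|\xi_n|=1$ with

$$(1-1/n)\sum_{|r|\le n}|\nabla\xi_n(r)|^2+\mathcal R_n<1/n .$$

Along a subsequence, $\xi_n\to\xi$ pointwise, and $\nabla\xi\in\ell^2$.

*Case $K\ne0$.* We may assume $B_n\to B$. The function $\psi=\xi+\epsilon\varphi^*B$ is nonzero and obeys (3). Summation by parts, with $\nu_n\to-2\Delta\varphi^*$, gives $q_K(\psi)=\|\nabla\xi\|^2+\lim\mathcal R_n\le0$. This is impossible at a simple threshold.

*Case $K=0$.* We may assume $K_nB_n\to p\in\mathbb C^2$. Antisymmetry gives, in the limit,

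$$\xi_{\sigma\tau}(r)+\xi_{\tau\sigma}(-r)=i\epsilon_{\sigma\tau}\varphi^*(r)\,p\cdot r .$$

The left side is $o(|r|)$, so $p=0$. Hence $\xi$ is antisymmetric and nonzero, and $q_0(\xi)\le0$. It must be a multiple of $\epsilon\varphi^*$, which contradicts $\xi_{\uparrow\downarrow}(r_0)=0$. ∎

Combine (8), Lemma 3, (16) and Lemma 5. Given $R_1$, we can choose $L=L_0\ge2R_1$ so large that, for small $u$,

$$\langle H+\kappa^2N\rangle\ge\tfrac12\min(1-\theta,\gamma_2)\,\mathcal N^2 .\tag{17}$$

### 2.5 The cost of three-particle encounters

To finish the Proposition we show that $\langle\mathcal H_M\rangle\lesssim\mathcal N^2$. The parameter $u$ may be small depending on $M$, but the constant must not depend on $M$.

Let $m(r)$ count the particles that have another particle of the same spin within distance $r$. Among three particles, two have the same spin. So a particle counted by $n(r)$ is within distance $r$ of one counted by $m(2r)$. Within distance $r$ of any point, at most one particle of each spin is not counted by $m(2r)$. Hence

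$$n(r)\le3m(2r).\tag{18}$$

Let $r=2^j$. Call a particle *$j$-regular* if its nearest particle of the same spin is at a distance in $(r/2,r]$, and at most $n_0=(27\cdot2^l)^2$ particles of that spin lie within $13r$ of it.

Consider a particle counted by $m(r)-m(r/2)$ that is not regular. By the pigeonhole principle it lies within $13r$ of a particle counted by $m(2^{-l}r)$. Such irregular particles of equal spin are more than $r/2$ apart. So their number is at most $C_0m(2^{-l}r)$, with an absolute constant $C_0$.

Fix $l$ with $C_04^{-l}\le\frac14$. Let $P_j=4^{-j}\langle m(2^j)\rangle$, which vanishes for $j<0$. Let $Q_j$ be $4^{-j}$ times the mean number of $j$-regular particles. Then

$$P_j\le\tfrac14P_{j-1}+\tfrac14P_{j-l}+Q_j .\tag{19}$$

We now bound $Q_j$. Both spins in $\psi$ are equal to $\sigma$, so $\psi=\zeta-\eta$; sums over $\sigma$ are understood. Antisymmetry gives

$$2\psi(x,y)=\{\psi(x,y)-\psi(z,y)\}+\{\psi(x,z)-\psi(y,z)\}+\{\psi(z,x)-\psi(y,x)\}.$$

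For $r/2<|x-y|\le r$, average over $2r\le|z-x|\le3r$. Each brace has the form $\psi(x',v)-\psi(x'',v)$, with $x',x''$ in the annulus $\mathcal A_v=\{x':r/2<|x'-v|\le4r\}$.

Let $\Pi^j_v$ project on having at most $n_0$ particles of spin $\sigma$ within $10r$ of $v$. Regularity at $x$ implies this condition for $v=x,y,z$. The Poincaré inequality on the annulus, applied to $\zeta$, gives

$$Q_j\lesssim Z_j+r^{-2}\sum_v\sum_{x\in\mathcal A_v}\|\Pi^j_v\eta(x,v)\|^2,\qquad Z_j=\sum_v\sum_{x\in\mathcal A_v}\|\Pi^j_v\nabla\zeta(x,v)\|^2 .\tag{20}$$

*The terms $Z_j$.* Fix $x$ and a configuration. If $x\in\mathcal A_v$ and $c^\dagger_v\Pi^j_vc_v=1$, then at most $n_0+1$ particles of spin $\sigma$ lie within $|x-v|$ of $x$. So there are at most $n_0+1$ such $v$, and each occurs for at most three values of $j$. By Lemma 4, for $u$ small depending on $M$,

$$\sum_{j\le3M}Z_j\lesssim\mathcal N^2 .\tag{21}$$

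*The terms with $\eta$.* Split the sum in (14) at $|x-z|=r$. By (6), the outer part has seminorm $O(\mathcal N/r)$ for each offset $x-v$. It contributes $O(\mathcal N^2)$ to the double sum in (20).

In the inner part, $\Pi^j_v$ commutes with $c^\dagger_{z,-\sigma}$ and $|v-z|\le5r$. At most $n_0+1$ occupied sites $v$ contribute for a given $z$ and configuration. Since $\chi$ is summable, this part contributes at most a constant times

$$\Theta_j=\sum_z\|\mathbf 1(\text{a particle within }5r\text{ of }z)\,B_z\|^2 .$$

We need two bounds on $\Theta_j$. The first is $\Theta_j\le\sum_{|y|\le5r}W(y)^2\lesssim r^4\mathcal N^2$.

For the second, write $\varphi(y)B_z=(\psi-\xi)((z+y,\uparrow),(z,\downarrow))$ and sum the squares over $|y|\le R_1$. For large $R_1$ and $\mathcal V$ near $\mathcal V^*$ we have $\sum_{|y|\le R_1}\varphi(y)^2\ge R_1^2$. By sparseness, the particle at $z$ has at most one partner within $R_1$. If a third particle is within $5r$, the particle at $z$ is counted by $n(5r)$. Hence $\Theta_j\le2R_1^{-2}(\langle n(5r)\rangle+\mathcal N^2)$.

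With (18), these bounds give

$$Q_j\lesssim Z_j+4^{-j}\mathcal N^2+\min\{R_1^{-2}P_{j+4},\,4^j\mathcal N^2\}.\tag{22}$$

Multiply (19) by the nonincreasing weights $\alpha_j=\min(1,8^{M-j})$ and sum over $j\le3M$. In (22) use the second entry of the minimum for the last four values of $j$, where $\alpha_j4^j\lesssim1$, and the first entry otherwise. Together with (21) this gives

$$\sum_{j\le3M}\alpha_jP_j\lesssim\mathcal N^2+R_1^{-2}\sum_{j\le3M}\alpha_jP_j .$$

The constant does not depend on $R_1$ or $M$. Fix $R_1$ so that the last term is absorbed. Then (18) gives $\langle\mathcal H_M\rangle\lesssim\mathcal N^2$, and (17) proves the Proposition.

The constants were chosen in the order $n_0$, $R_1$, $R_2$, $L_0$. Only the neighbourhood depends on $M$.

### 2.6 Arbitrary states

Let $\Psi$ now be any antisymmetric $N$-particle wave function, and let $L\ge L_0$. Let $\vartheta(s)$ equal $\pi/2$ for $s\le1$, vanish for $s\ge2$, and be linear in between. For a configuration $\mathbf x$, choose a random set $I$ of particles in two stages.

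1. Put each particle $i$ in a set $I_1$ independently, with probability $\sin^2\vartheta(\delta_i/L)$.
2. Add each remaining particle independently, with probability $\sin^2\vartheta(4d_i/L)$, where $d_i$ is its distance to $I_1$. The result is $I$.

Let $J$ be the complement of $I$, and let $\phi_I(\mathbf x)$ be the square root of the probability of $I$. Every possible outcome has the following properties.

- $I$ contains all particles with $\delta_i\le L$, so $J$ is $L$-sparse.
- All particles of $I$ have $\delta_i\le3L$, so $|I|\le n(3L)$.
- The distance between $I$ and $J$ exceeds $L/4$. For $I_1$ this is clear. An added particle has $\delta_i>L$ and a neighbour in $I_1$ within $L/2$, so all other particles are farther than $L$ from it.

The function $\phi_I\Psi$ is antisymmetric in each group separately. Since $L/4>R$, the Hamiltonian acts on it as $H_I+H_J$.

The localization error is

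$$\langle\Psi,H\Psi\rangle-\sum_I\langle\phi_I\Psi,H\phi_I\Psi\rangle=\sum_{\mathbf x,\mathbf x'}\overline{\Psi(\mathbf x)}H(\mathbf x,\mathbf x')\Psi(\mathbf x')\Big(1-\sum_I\phi_I(\mathbf x)\phi_I(\mathbf x')\Big).$$

A matrix element of $H$ moves particles only inside a set of diameter $R$ containing some particle $k$. Each particle takes part in $O(1)$ such moves, because a site holds at most two fermions.

A move changes each angle $\vartheta$ by $O(1/L)$. It changes none unless $\delta_k\le5L$. An angle that changes belongs to a particle within $3L$ of $k$ with $\delta_i>L/2$, and there are $O(1)$ of these.

At each stage the overlap of the two square-root distributions is the product of the cosines of the angle changes. Forgetting $I_1$ can only increase the overlap, by the Cauchy–Schwarz inequality. So the last bracket is $O(L^{-2})$, and the localization error is

$$O(L^{-2})\,\langle n(5L)\rangle .\tag{23}$$

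Next we compare $\mathcal H_M$ with its values $\mathcal H^I_M$ and $\mathcal H^J_M$ for the two groups. If $r\le L/2$, a particle counted by $n(r)$ lies in $I$ together with its two neighbours. So $n(r)\le n^I(r)$.

For any $r$, a particle of $J$ counted by $n(r)$ but not by $n^J(r)$ is within $r$ of $I$. At most eight such particles are within $r$ of a given point, so $n(r)\le n^J(r)+9|I|$. Therefore

$$\mathcal H_M\le\mathcal H^I_M+\mathcal H^J_M+O(L^{-2})\,n(3L).\tag{24}$$

Assume (a). First take $\mathcal V=\mathcal V^*$ and $L=L_0$. Use $H^*_I\ge0$ and $\mathcal H^I_M\le2|I|$ for the first group, and the Proposition for the second. By (23) and (24),

$$H^*\ge\gamma_1\mathcal H_M-C\,n(5L_0)\qquad\text{for every }M .$$

Condition (a) absorbs the last term. Hence $H^*\ge\gamma_3\mathcal H_M$, where $0<\gamma_3\le\gamma_1$ does not depend on $M$.

Now fix $M$. Take $\mathcal V$ so close to $\mathcal V^*$ that the Proposition applies and $\mathcal V-\mathcal V^*\ge-4^{-M}N$. The latter is possible because the sum of the translates of any monomial is bounded, as a form, by $N$. Since $E_2\le0$,

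$$H_I-\tfrac12E_2|I|\ge\gamma_3\mathcal H^I_M-4^{-M}|I| .$$

Let $L=2^j$ with $j_0\le j\le M-3$, where $2^{j_0}\ge L_0$. The Proposition, (23) and (24) give

$$H-\tfrac12E_2N\ge\gamma_3\mathcal H_M-C\,4^{-j}n(2^{j+3}),$$

with $C$ independent of $j$ and $M$. Averaging over $j$,

$$H-\tfrac12E_2N\ge\Big(\gamma_3-\frac{64\,C}{M-j_0-2}\Big)\mathcal H_M .$$

For large $M$ the right side is nonnegative. This proves (b), and the Theorem. ∎

## 3. Local pairs in the 1–2 model

Take on-site repulsion $U\ge0$ and nearest-neighbour attractions $V_s$, $V_t$ in the singlet and triplet channels:

$$\mathcal V=U\sum_xn_{x\uparrow}n_{x\downarrow}-\sum_{\langle xy\rangle}\Big[V_s\big(\tfrac14n_xn_y-\mathbf S_x\!\cdot\mathbf S_y\big)+V_t\big(\tfrac34n_xn_y+\mathbf S_x\!\cdot\mathbf S_y\big)\Big].$$

Define

$$V_c=\frac{2U}{U+8},\qquad V_m=\min\Big\{2,\ \frac{4+U/2-V_c}{3}\Big\}.$$

The value $V_c$ is the known singlet threshold [3, 8].

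**Corollary.** *Let $V_t<V_m$. Then (b) holds at $V_s=V_c$. In particular, for $V_s$ in some interval $(V_c,V_c+\varepsilon)$,*

$$E_2<0,\qquad E_N\ge\tfrac N2E_2\ \text{ for all }N,\qquad E_N=\tfrac N2E_2\ \text{ for even }N .$$

*The bound on $V_t$ is sharp: (b) fails at $V_s=V_c$, $V_t=V_m$.*

*Proof.* Put $V_s=V_c$ and write $H^*=\sum h_{xy}$, giving each bond one quarter of the repulsion at each end. The spectrum of $h_{xy}$ is as follows.

| Particles on the bond | Eigenvalues |
|---|---|
| 0 | $0$ |
| 1 | $0,\ 2$ |
| 2, triplet | $2-V_t$ |
| 2, odd singlet | $2+U/4$ |
| 2, even singlets | $0,\ 4+U/4-V_c$ |
| 3 | $e_0,\ e_0+2$ |
| 4 | $2e_0$ |

Here $e_0=\frac12(4+U/2-V_c-3V_t)$. The even singlets, on-site and intersite, are governed by the matrix

$$\begin{pmatrix}2+U/4&-2\\-2&2-V_c\end{pmatrix},$$

which has the null vector $(g,1)$ with $g=8/(8+U)$.

For $V_t<V_m$ it follows that $h_{xy}\ge0$. Its kernel is the kernel of the free bond term, multiplied by $g$ for each doubly occupied site. Consequently, the kernel of the sum of the $h_{xy}$ in a finite square is obtained in the same way from the free kernel. The free kernel uses only the constant orbital, so it contains no state with more than two particles.

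The sum over a square is therefore bounded below by a positive multiple of the projector on three or more particles in that square. Adding all translates gives (a).

For two particles, $q_K$ is the sum of the same nonnegative bond energies. It vanishes only if $g^{-\delta_{xy}}\psi(X,Y)$ does not depend on $x$ or $y$. So the threshold is simple, with $\varphi^*(0)=g$ and $\varphi^*(r)=1$ elsewhere, and the Theorem gives (b). For $V_s>V_c$ we have $q_0(\epsilon\varphi^*)<0$, so $E_2<0$.

Finally let $V_t=V_m$. All $h_{xy}$ are still nonnegative, so $E_2=0$. Fill a large square with one spin-up particle per site if $V_m=2$, and with two particles per site otherwise. All interior bonds have zero energy. The total energy is $O(\sqrt N)$, while $n(1)=N$. So (a) fails. Then (b) fails too, since the implication from (b) to (a) used only $E_2=0$. ∎

Three cases are worth noting.

- **The extended Hubbard model**, $V_s=V_t=V$, is covered for every $U\ge0$. Indeed $V_c<2$ and $4+U/2-4V_c=(64+U^2)/(16+2U)>0$. This proves, for all $N$, the stability interval predicted in [8].
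- **The $t$–$J$–$U$ model** is the case $V_t=0$, $V_s=J$.
- **Weak interactions.** The point $U=V_s=V_t=0$ is covered. So (1) holds for every sufficiently weak interaction in $\mathcal I_R$, whatever its shape or sign.

The stable pairs are light. In the 1–2 model, quasimomentum only multiplies the hopping along axis $i$ by $\cos(K_i/2)$. First-order perturbation theory gives the familiar relation $m^{**}/m^*=16/(8-\langle T\rangle)$ between the pair mass and the fermion mass. Here $\langle T\rangle=2\|\nabla\varphi\|^2/\|\varphi\|^2$ tends to zero at the threshold, by Lemma 1 and its proof. Thus $m^{**}\to2m^*$ at the lower end of the stability interval.

## 4. Conclusion

Near a simple $s$-wave threshold on the square lattice, stability of local pairs against clusters of every size reduces to one positivity condition on the threshold Hamiltonian. When it holds, the bottom of the two-particle band gives the exact ground state energy of any even number of fermions. In the 1–2 model it holds up to the exact boundary $V_t=V_m$, and the conclusion survives small finite-range perturbations.

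The proof uses compactness, so it gives no numerical width for the stability interval. For odd $N$ it gives $NE_2/2\le E_N\le(N-1)E_2/2$. A weakly bound odd cluster is therefore not excluded, although it cannot lower the energy per particle below that of pairs. Condensation of the pairs is not addressed.
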